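\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={5.8in, 9in}]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Existence of weighted cscK metrics through K\"ahler reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus act on a compact K\"ahler manifold by hamiltonian isometries. We prove that if a single smooth K\"ahler reduction is cscK and has no holomorphic vector fields with zeros, then the manifold admits weighted cscK metrics, for explicit weights concentrating at that level. Nothing is assumed about the manifold away from the level set. As a consequence, the manifold is the fibre of a bundle over a product of projective spaces whose total space is cscK, even if the fibre is K-unstable. When a circle fixes a hypersurface satisfying the same condition, we obtain $\mu^\lambda$-cscK metrics for all large $\lambda$.
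\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calabi's programme asks for a canonical metric in a given K\"ahler class. Many classes contain no constant scalar curvature K\"ahler (cscK) metric, and not even an extremal one. When a torus $T$ acts, the weighted cscK metrics of Lahdili \cite{Lah19} and the $\mu$-cscK metrics of Inoue \cite{Ino22} provide further candidates. They solve an equation $S_v(\omega)=w(\mu)$, where $\mu$ is the moment map and $v>0$ and $w$ are functions on the moment polytope $P$. As in \cite{Lah19}, we allow $w$ to change sign.

The relation of this equation to stability is now well understood. Weighted K-semistability and K-polystability were shown to be necessary in \cite{Lah19,AJL23}, and Hallam \cite{Hal23b} used blowups to prove polystability with respect to singular degenerations. For log-concave $v$, coercivity of the weighted Mabuchi functional is sufficient \cite{DJL25,HL24}, extending the work of Chen--Cheng \cite{CC21}. Yau--Tian--Donaldson correspondences for strengthened forms of K-stability have been proved by Boucksom--Jonsson \cite{BJ25}, Darvas--Zhang \cite{DZ25} and Trusiani \cite{Tru26}.

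These conditions are hard to verify, so it remains unclear which manifolds actually carry weighted cscK metrics. Outside the Fano case, the examples we know of have two main sources. One is perturbation of a known solution, as in Hallam's theorem on small blowups \cite{Hal23a}. The other is a large symmetry group or a rigid fibration structure, which reduces the equation to an interval or a polytope \cite{AMT18,Ino22,Jub23}.

Here we prove an existence theorem that needs neither. Let $(X,\omega)$ be a compact connected K\"ahler manifold of dimension $n$, with an effective action by hamiltonian isometries of a torus $T$ of rank $0<r<n$. For a regular value $p\in P$, the reduction $Y=\mu^{-1}(p)/T$ is a compact K\"ahler orbifold. We call a compact K\"ahler orbifold \emph{stable} if the Mabuchi functional of its K\"ahler class is coercive. By \cite{BDL20,CC21}, a manifold is stable exactly when its class contains a cscK metric and it has no non-trivial holomorphic vector field with a zero.

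\begin{theorem}\label{thm:main}
Suppose that the reduction of $X$ at one regular value $p\in P$ is stable. Let $h,g$ be smooth functions on $P$ with positive definite Hessians, such that $h$ attains its minimum at $p$. Then there is $K_0$ such that, for each $K\geq K_0$ and all sufficiently large $N$, the class $[\omega]$ contains a $(v,w)$-cscK metric with
\[
v=e^{-Nh},\qquad w=(\ell-KNg)\,v .
\]
Here $\ell$ is the affine function for which the weighted Futaki invariant vanishes.
\end{theorem}

The hypothesis only concerns a neighbourhood of one level set. The other reductions may be unstable, and $X$ may have been blown up equivariantly elsewhere, with exceptional divisors of any size. The theorem has the following consequence for the unweighted equation.

\begin{corollary}\label{cor:bundle}
Suppose that the reduction of $X$ at one regular value is stable. For all sufficiently large $N$ there is a holomorphic fibre bundle $Z\to(\PP^N)^{4r}$ with fibre $X$, and a cscK metric on $Z$ whose restriction to each fibre lies in $[\omega]$.
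\end{corollary}

The class $[\omega]$ itself need not contain an extremal metric. For instance, the corollary applies to all the K\"ahler classes on the ruled surfaces of \cite{TF98}, some of which contain none \cite{ACGT08}.

Our second theorem concentrates the weight at an end of the moment interval. A K\"ahler metric is \emph{$\mu^\lambda$-cscK} if $S-2\Delta f-|\partial f|^2-\lambda f$ is constant for some Killing potential $f$. These metrics are the critical points of Perelman's $W$-functional within a K\"ahler class \cite{Ino21}.

\begin{theorem}\label{thm:mu}
Suppose that $T=S^1$ and that the minimum set of $\mu$ is a complex hypersurface $Y$ with $(Y,[\omega|_Y])$ stable. Then $[\omega]$ contains an $(e^{-Nx},e^{-Nx})$-extremal metric for all sufficiently large $N$. It contains a $\mu^\lambda$-cscK metric for all sufficiently large $\lambda$.
\end{theorem}

Inoue obtained $\mu$-cscK metrics on the ruled surfaces $\PP(\mathcal O\oplus L)$ from the Calabi ansatz \cite{Ino22}. Theorem \ref{thm:mu} applies, for example, to every K\"ahler class on $X$ once $c_1(Y)=0$. When the reduction is a curve we also get statements valid in every class.

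\begin{corollary}\label{cor:curve}
If $r=n-1$ and $b_1(X)>0$, then the conclusions of Theorem \ref{thm:main} and Corollary \ref{cor:bundle} hold in every K\"ahler class. If moreover $n=2$, so do those of Theorem \ref{thm:mu}.
\end{corollary}

These are sufficient conditions, for weights of a particular kind. We do not prove a converse in general, and we say nothing about a pair of weights fixed in advance. Some hypothesis on the reduction is needed: on $Y\times\PP^1$, the weighted Mabuchi functional restricts, on potentials pulled back from $Y$, to a positive multiple of the Mabuchi functional of $Y$.

The proofs establish coercivity directly. A partial Legendre transform turns an invariant metric on $X$ into a concave family of metrics on $Y$, as in the constructions of LeBrun \cite{LeB91} and Pedersen--Poon \cite{PP91}. Near $p$, the weighted Mabuchi functional is an average of the Mabuchi functionals of this family, plus energy terms and a term that is negligible for coercivity. Away from $p$ it can be very negative, but the loss involves only one derivative of $v$, and a negative $w$ can pay for it.

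The vanishing of the Futaki invariant then forces an excess of $w$ near $p$, which is too large to be absorbed by the coercivity of $Y$. In the toric case one integrates such a term by parts twice and uses convexity \cite{Don02}. Here the relevant function is the energy of the reduced metric, which need not be concave because the reduced class moves. The main estimate bounds its failure to be concave linearly in the $J$-functional. It follows from a Poincar\'e inequality proved with an auxiliary Monge--Amp\`ere equation, a device we take from Guo--Phong--Song--Sturm \cite{GPSS23}.

\section{Background}\label{sec:background}

\subsection{Weighted cscK metrics}

Write $T=(S^1)^r$, and let $D_a$ be the real vector field generating the subgroup $y\mapsto(1,\dots,e^{y/2},\dots,1)$ of $T^\C$. For an invariant K\"ahler potential $\varphi$ put
\[
\omega_\varphi=\omega+\ddb\varphi,\qquad \mu_\varphi=\mu+D\varphi,\qquad dV_\varphi=(2\pi)^{-r}\omega_\varphi^{[n]},
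\]
where $\omega^{[k]}=\omega^k/k!$. Then $\mu_\varphi$ is a moment map for $\omega_\varphi$, with image $P\subset\R^r$. We use the conventions $\Ric(\nu)=-\ddb\log\nu$, $S=\Lambda\Ric$ and $\Delta=\Lambda\ddb$. The weighted scalar curvature is
\[
S_v=v(\mu)S-2\Delta(v(\mu))+\sum_{a,b}v_{ab}(\mu)\,D_a\mu_b .
\]
A metric is \emph{$(v,w)$-cscK} if $S_v=w(\mu)$. It is \emph{$(v,w)$-extremal} if it is $(v,\ell w)$-cscK for some affine $\ell$.

For arbitrary smooth $v,w$, the weighted Mabuchi functional is $\M_{v,w}=\M_v+\E_w$, where $\M_v(0)=0$ and
\[
d\M_v(\dot\varphi)=-\int_X\dot\varphi\,S_v(\omega_\varphi)\,dV_\varphi,\qquad
\E_w(\varphi)=\int_0^1\!\!\int_X\varphi\,w(\mu_{t\varphi})\,dV_{t\varphi}\,dt .
\]
Both terms are linear in the weight. The second makes sense for bounded Borel $w$, and $-\E_w(\varphi)$ is increasing in $w$ when $\varphi\leq0$. When $\sup\varphi=0$ we put $\|\varphi\|=-\E_1(\varphi)$. Up to normalisation and a bounded error, this is Aubin's $J$-functional.

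The operator $\Delta_vf=v(\mu_\varphi)\Delta_\varphi f+\langle dv(\mu_\varphi),Df\rangle$ on invariant functions is self-adjoint for $dV_\varphi$, and is non-positive if $v\geq0$. For an invariant volume form $\nu$, the weighted Chen--Tian formula \cite{Lah19} reads
\begin{equation}\label{eq:CT}
\M_v(\varphi)=\int_X\log\frac{\omega_\varphi^{[n]}}{\nu}\,v(\mu_\varphi)\,dV_\varphi-\mathcal R_v(\varphi)+\mathrm{const},
\end{equation}
where $\mathcal R_v(0)=0$ and
\[
d\mathcal R_v(\dot\varphi)=\int_X\dot\varphi\Big(v(\mu_\varphi)\Lambda_\varphi\Ric(\nu)-\sum_av_a(\mu_\varphi)\operatorname{div}_\nu D_a\Big)dV_\varphi .
\]
It is proved by differentiating and integrating by parts on the support of $v(\mu_\varphi)$. It therefore remains valid if $\nu$ is only defined on an open set containing $\mu_\varphi^{-1}(\operatorname{supp}v)$ for all $\varphi$.

The weighted Futaki invariant vanishes if
\begin{equation}\label{eq:Futaki}
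\int_X(S_v(\omega)-w(\mu))\,\ell'(\mu)\,dV_0=0\quad\text{for all affine functions }\ell'.
\end{equation}
In that case $\M_{v,w}$ is a $T^\C$-invariant function of the metric. We use the following theorem of Di Nezza--Jubert--Lahdili; see also Han--Liu \cite{HL24}.

\begin{theorem}[\cite{DJL25}]\label{thm:exist}
Let $T$ be a maximal compact torus in the reduced automorphism group. Let $v>0$ be smooth and log-concave, let $w$ be smooth, and assume \eqref{eq:Futaki}. Suppose there are $c,C>0$ such that every $T^\C$-orbit of invariant metrics in $[\omega]$ contains some $\omega_\varphi$ with $\sup\varphi=0$ and $\M_{v,w}(\varphi)\geq c\|\varphi\|-C$. Then $[\omega]$ contains a $(v,w)$-cscK metric.
\end{theorem}

\subsection{K\"ahler reductions}\label{subsec:red}

We treat the two main theorems together. Translate $\mu$ so that the level in question is $0$, and fix a small $\rho>0$.

\begin{assumption}\label{ass}
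One of the following holds, and $Y$ is stable.
\begin{enumerate}
\item[(R)] $0\in P$ is a regular value and $Y=\mu^{-1}(0)/T$. We put $U=\{|x|<\rho\}$.
\item[(H)] $r=1$, $\min\mu=0$, and $Y=\mu^{-1}(0)$ is a complex hypersurface. We put $U=[0,\rho)$.
\end{enumerate}
\end{assumption}

Let $m=n-r=\dim Y$. Recall from \cite{Ati82} that $\mu_\varphi$ maps the closure of a $T^\C$-orbit onto the convex hull of the images of its fixed points, and maps the orbit onto the relative interior. This polytope does not depend on $\varphi$.

In case (R) we take $\overline U$ to consist of regular values. An orbit polytope that meets $\overline U$ then contains it in its interior. So the open set $X^s=T^\C\cdot\mu_\varphi^{-1}(x)$ is independent of $\varphi$ and of $x\in\overline U$. The quotient map $\pi:X^s\to X^s/T^\C=Y$ is an orbifold principal bundle \cite{Kir84}. Define $y:X^s\to\R^r$ by $D_ay_b=\delta_{ab}$ and $y=0$ on $\mu^{-1}(0)$.

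In case (H) we take $\rho$ below the first positive critical value. The points flowing down to $Y$ form an open set equivariantly biholomorphic to the normal bundle of $Y$ \cite{CS78}, on which $T$ acts with weight one. Let $X^s$ be the complement of the zero section, $\pi$ the projection, and $y$ the logarithm of the squared norm for a hermitian metric.

In both cases $X^s/T=Y\times\R^r$, and $\ddb y_a=\pi^*\gamma_a$ for closed forms $\gamma_a$ on $Y$. Let $\psi_0$ be the function with $\partial_y\psi_0=\mu$ that vanishes on $\mu^{-1}(0)$. The form $\omega-\ddb\psi_0$ has zero moment map. It therefore equals $\pi^*\theta$, where $\theta$ is the reduced K\"ahler form, or $\omega|_Y$ in case (H). Put $\theta_x=\theta+\sum_ax_a\gamma_a$, and shrink $\rho$ so that $\theta/2\leq\theta_x\leq2\theta$ for $|x|\leq\rho$.

Given $\varphi$, the function $\psi=\psi_0+\varphi$ is strictly convex in $y$, and $\partial_y\psi=\mu_\varphi$. Define
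\[
u_x(z)=\inf_{y\in\R^r}\big(\psi(z,y)-\langle x,y\rangle\big),\qquad z\in Y,\ x\in\R^r .
\]
This is concave in $x$. For $x$ in the interior of $U$ the infimum is attained where $\mu_\varphi=x$, and $u$ is smooth. In case (H), $\psi$ is a smooth function of $(z,e^y)$ up to $e^y=0$, with positive derivative in $e^y$. Hence $u_x+x\log x$ is smooth up to $x=0$, and $u_0=\varphi|_Y$.

Let $\nu_Y$ be the probability measure proportional to $\theta^m$. Let $\nu^s=\pi^*\nu_Y\wedge dy\,d\vartheta$ be the corresponding $T^\C$-invariant volume form on $X^s$, where $\vartheta$ denotes the angle coordinates on $T$.

\begin{lemma}\label{lem:legendre}
The form $\omega_x=\theta_x+\ddb u_x$ is K\"ahler. In the coordinates $(z,x)=(\pi,\mu_\varphi)$ over the interior of $U$, the measure $dV_\varphi$ pushes forward to $\omega_x^{[m]}dx$, and
\[
\frac{\omega_\varphi^{[n]}}{\nu^s}=\frac{1}{\det(-\partial_x^2u_x)}\,\frac{\omega_x^{[m]}}{\nu_Y},\qquad
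\Lambda_\varphi\pi^*\beta=\Lambda_{\omega_x}\beta
\]
for every $(1,1)$-form $\beta$ on $Y$. A variation $\dot\varphi$ of $\varphi$ induces the variation $\dot u=\dot\varphi$.
\end{lemma}

\begin{proof}
Work in a uniformising chart with coordinates $(z,\log\zeta)$, $\zeta\in T^\C$. There $y_a=\log|\zeta_a|^2+k_a(z)$ and $\theta=\ddb k$. The partial Legendre transform of the local potential $\psi+k$ in the variables $\log|\zeta_a|^2$ is $u_x+k+\sum x_ak_a$, a potential for $\omega_x$. Differentiating this transform twice shows that $-\partial_x^2u=(\partial_y^2\psi)^{-1}$, and that $\omega_x$ is the Schur complement of the block $\partial_y^2\psi$ in the matrix of $\omega_\varphi$. The formulae for the determinant and the inverse of a block matrix give the displayed identities. The push-forward follows from $dx=\det(\partial_y^2\psi)\,dy$. The last claim holds because the infimum is attained at a critical point.
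\end{proof}

\begin{lemma}\label{lem:maximal}
Under Assumption \ref{ass}, $T$ is a maximal compact torus in the reduced automorphism group of $X$.
\end{lemma}

\begin{proof}
Otherwise we may take $\omega$ invariant under a larger torus. A circle not contained in $T$ then acts on $Y$ by hamiltonian isometries. Suppose this action is trivial. Then its holomorphic generator on $X^s$ is a combination of the generators of $T^\C$ whose coefficients are holomorphic functions on $Y$. These are constant, so the circle lies in $T$, which is false. The action therefore defines a non-constant geodesic line of metrics on $Y$. The Mabuchi functional is affine along this line, contradicting coercivity.
\end{proof}

\section{Energy functionals on the reduction}\label{sec:Y}

In this section we work on $Y$, and $C$ denotes constants independent of the potential and of $x$, where $|x|\leq\rho$. For a K\"ahler potential $u$ of $\theta_x$, write $\omega_u=\theta_x+\ddb u$ and
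\[
V_x=\int_Y\theta_x^{[m]},\qquad E_x(u)=\int_0^1\!\!\int_Yu\,\omega_{tu}^{[m]}\,dt,\qquad J_x(u)=\sup u-\frac{E_x(u)}{V_x}\geq0 .
\]
For fixed closed $(1,1)$-forms $\beta,\beta'$, define $E_x^\beta$ and $E_x^{\beta\beta'}$ by replacing $\omega_{tu}^{[m]}$ with $\beta\wedge\omega_{tu}^{[m-1]}$ and $\beta\wedge\beta'\wedge\omega_{tu}^{[m-2]}$. These are the derivatives of $E_x$ with respect to the background form. If $\sup u=0$, then $(m+1)!\,V_xJ_x(u)=\sum_j\int|u|\,\theta_x^j\wedge\omega_u^{m-j}$, and hence
\begin{equation}\label{eq:mixed}
\int_Y|u|\,\omega_u^{[m]}+|E_x^\beta(u)|+|E_x^{\beta\beta'}(u)|\leq CJ_x(u).
\end{equation}
Let $\bar S_x$ be the average scalar curvature of $[\theta_x]$. The Mabuchi functional is
\[
M_x(u)=\int_Y\log\frac{\omega_u^{[m]}}{\nu_Y}\,\omega_u^{[m]}-E_x^{\Ric(\theta)}(u)+\bar S_xE_x(u).
\]
Stability of $Y$ means that $M_0\geq\delta_0J_0-C$ for some $\delta_0>0$. We shall use Yau's solution of the Calabi conjecture \cite{Yau78}, which also holds on orbifolds.

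\subsection{A Poincar\'e inequality}

Traces, Laplacians and $L^2$-norms are taken with respect to $\omega_u$.

\begin{lemma}\label{lem:poincare}
Let $\beta$ be a fixed closed real $(1,1)$-form, and let $c_\beta$ be the average of $\Lambda\beta$. For every smooth real function $f$,
\[
\Big|\int_Yf(\Lambda\beta-c_\beta)\,\omega_u^{[m]}\Big|\leq C(1+J_x(u))^{1/2}\|\partial f\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Normalise $\sup u=0$ and drop the index from $E_x$ and $J_x$. Subtract a median from $f$, split it into positive and negative parts, and approximate these by $(f_\pm-\eta)_+$. We are reduced to proving
\begin{equation}\label{eq:P}
\int_Yf(1+\Lambda\theta_x)\,\omega_u^{[m]}\leq C(1+J(u))^{1/2}\|\partial f\|_{L^2}
\end{equation}
for Lipschitz $f\geq0$ whose support has at most half of the volume. We have $\Lambda\theta_x=m-\Delta u$ and $\|\partial u\|_{L^2}^2\leq m\int|u|\,\omega_u^{[m]}\leq CJ(u)$. So it suffices to bound $\int f\omega_u^{[m]}$.

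Choose a smooth function $0<\sigma\leq2$ of average one, with $\sigma\geq4/3$ on the support of $f$. Solve $\omega_{\tilde u}^m=\sigma\omega_u^m$ with $\sup\tilde u=0$. By the inequality of arithmetic and geometric means, $\Delta(\tilde u-u)\geq m(\sigma^{1/m}-1)$, which is bounded below by a positive constant on the support of $f$. Therefore
\[
\int_Yf\,\omega_u^{[m]}\leq C\|\partial f\|_{L^2}\|\partial(\tilde u-u)\|_{L^2}.
\]
Moreover
\[
\|\partial(\tilde u-u)\|_{L^2}^2\leq C\int_Y(\tilde u-u)(\omega_u^m-\omega_{\tilde u}^m)\leq C(Q+J(u)),\qquad Q:=\int_Y|\tilde u|\,\omega_u^{[m]}.
\]

It remains to bound $Q$. Concavity of $E$ gives $V_xJ(\tilde u)\leq\int|\tilde u|\,\omega_{\tilde u}^{[m]}\leq2Q$. For $0<s\leq1$ it also gives $E(s\tilde u)\leq E(u)+\int(s\tilde u-u)\,\omega_u^{[m]}$, so that
\[
sQ\leq-E(s\tilde u)+CJ(u).
\]
Expand $\omega_{st\tilde u}=(1-st)\theta_x+st\,\omega_{\tilde u}$ in the definition of $E(s\tilde u)$, and use $\int|\tilde u|\,\theta_x^m\leq C$. This yields $-E(s\tilde u)\leq C(s+s^2J(\tilde u))\leq C(s+s^2Q)$. Fixing $s$ small, we obtain $Q\leq C(1+J(u))$, and \eqref{eq:P} follows.
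\end{proof}

\subsection{Varying the K\"ahler class}

\begin{proposition}\label{prop:concave}
Let $u_x$ be a smooth family of K\"ahler potentials for $\theta_x$, and put $f(x)=E_x(u_x)/V_x$. Then, as quadratic forms on $\R^r$,
\[
\partial_x^2f\leq\frac1{V_x}\int_Y\partial_x^2u_x\;\omega_{u_x}^{[m]}+C\big(1+J_x(u_x)\big)\,\mathrm{Id}.
\]
\end{proposition}

\begin{proof}
Let primes denote derivatives in a unit direction, and put $\gamma=\theta_x'$ and $e=V_xf$. Then
\begin{align*}
e'&=\int_Yu'\,\omega_u^{[m]}+E_x^\gamma(u),\\
e''&=\int_Yu''\,\omega_u^{[m]}-\|\partial u'\|_{L^2}^2+2\int_Yu'\,\Lambda\gamma\;\omega_u^{[m]}+E_x^{\gamma\gamma}(u).
\end{align*}
The claim is unchanged if we add an affine function of $x$ to $u_x$. So we may assume that $\sup u=0$ and $f'=0$ at the point considered. Then $f=-J$, $e'=V'f$ and $e''=Vf''+V''f$. The first formula and \eqref{eq:mixed} give $|\int u'\omega_u^{[m]}|\leq CJ$. By Lemma \ref{lem:poincare},
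\[
2\int_Yu'\,\Lambda\gamma\;\omega_u^{[m]}\leq C(1+J)^{1/2}\|\partial u'\|_{L^2}+CJ\leq\|\partial u'\|_{L^2}^2+C(1+J).
\]
Substituting this into the second formula proves the claim.
\end{proof}

Coercivity is known to be open in the K\"ahler class \cite{BJ23,BJT24}. We need uniform constants, on an orbifold, so we include a proof. As in \cite{BJ23}, we compare potentials with the same normalised volume form.

\begin{proposition}\label{prop:open}
After shrinking $\rho$, there is $\delta\in(0,1)$ such that $M_x\geq\delta V_xJ_x-C$ for all $|x|\leq\rho$.
\end{proposition}

\begin{proof}
Given a potential for $\theta_x$, let $\sigma$ be its volume form, normalised to have mass one. Along the segment from $0$ to $x$, parametrised with unit speed, solve $\omega_u^{[m]}=V\sigma$ smoothly in the parameter. Differentiating gives $\Delta u'=c_\gamma-\Lambda\gamma$. Multiplying by $u'$ and using Lemma \ref{lem:poincare}, we get $\|\partial u'\|_{L^2}^2\leq C(1+J)$.

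Let $j=E/V-\int u\,\sigma\geq0$. This is Aubin's functional $I-J$, so $1+j$ is uniformly comparable to $1+J$. The terms containing $u'$ cancel in $j'$, and \eqref{eq:mixed} gives $|j'|\leq C(1+j)$. Thus $1+j$ changes by a bounded factor along the segment. Next,
\[
\frac MV=\int_Y\log\frac{\sigma}{\nu_Y}\,\sigma+\log V+\frac{\bar SE-E^{\Ric(\theta)}}V .
\]
The first term is constant along the segment. The last is invariant under adding constants to $u$, and by \eqref{eq:mixed} its derivative is
\[
\frac1V\int_Yu'\big(\bar S-\Lambda\Ric(\theta)\big)\,\omega_u^{[m]}+O(J).
\]
This is $O(1+J)$ by Lemma \ref{lem:poincare}. Hence $M/V$ changes by at most $C|x|(1+j)$ along the segment. For small $\rho$, the claim follows from the stability of $Y$.
\end{proof}

\section{Lower bounds for the weighted Mabuchi functional}\label{sec:lower}

We now fix $\rho$ and $\delta$. For an invariant potential $\varphi$ on $X$, let $u_x$ be the family of Section \ref{subsec:red}. Put $f(x)=E_x(u_x)/V_x$, let $f_0$ be this function for $\varphi=0$, and set
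\[
F=f_0-f,\qquad J(x)=J_x(u_x).
\]
The function $F$ is smooth on $U$, including at $0$ in case (H). By Lemma \ref{lem:legendre},
\begin{equation}\label{eq:Ew}
-\E_w(\varphi)=\int_UwF\,V_x\,dx\qquad\text{if $w$ vanishes outside $U$}.
\end{equation}
If $\sup\varphi=0$ then $F\geq0$, $J\leq F+C$ and $\int_UF\,V_x\,dx\leq\|\varphi\|$. From now on $C'$ denotes additive constants, which may depend on the weights but not on $\varphi$.

\subsection{Slicing}

Put $B_v(\varphi)=0$ in case (R), and $B_v(\varphi)=v(0)V_0F(0)$ in case (H).

\begin{proposition}\label{prop:slice}
For smooth $v$ with compact support in $U$,
\begin{align*}
\M_v(\varphi)={}&\int_Uv\,\big(M_x(u_x)-\bar S_xE_x(u_x)\big)\,dx+B_v(\varphi)\\
&-\int_U\!\int_Yv\log\det(-\partial_x^2u_x)\,\omega_x^{[m]}\,dx+\mathrm{const}.
\end{align*}
\end{proposition}

\begin{proof}
Suppose first that $v$ is supported in the interior of $U$. Apply \eqref{eq:CT} with $\nu=\nu^s$. The fields $D_a$ are divergence free and $\Ric(\nu^s)=\pi^*\Ric(\theta)$. By Lemma \ref{lem:legendre}, the functionals $\mathcal R_v(\varphi)$ and $\int vE_x^{\Ric(\theta)}(u_x)\,dx$ have the same derivative. The same lemma computes the entropy term, and the formula follows.

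In case (H), write $v=v_\eta+(v-v_\eta)$, where $v_\eta(x)=v(x)\zeta(x/\eta)$ and $\zeta$ is a cutoff function equal to $1$ near $0$. Apply the formula to $v-v_\eta$, and subtract its value at $\varphi=0$. The right-hand side converges as $\eta\to0$, because $\log(-\partial_x^2u_x)+\log x$ is bounded. For $v_\eta$ we use \eqref{eq:CT} with $\nu=\omega^{[n]}$. Then $\operatorname{div}_\nu D=\Delta\mu$, which equals $1$ on $Y$. Since $v_\eta'\,dx$ tends to a point mass of weight $-v(0)$ at $0$, the only term with a non-zero limit is
\[
\int_0^1\!\!\int_X\varphi\,v_\eta'(\mu_{t\varphi})\,\Delta\mu\;dV_{t\varphi}\,dt\longrightarrow-v(0)E_0(u_0)=B_v(\varphi).\qedhere
\]
\end{proof}

Differentiate this formula at $\varphi=0$ in the direction $\ell'(\mu)$, with $\ell'$ affine. Then $\dot u_x=\ell'(x)$, so $\omega_x$ and $\partial_x^2u_x$ do not vary. We obtain
\begin{equation}\label{eq:sliceFutaki}
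\int_XS_v(\omega)\,\ell'(\mu)\,dV_0=\int_Uv\,\bar S_x\,\ell'\,V_x\,dx+v(0)V_0\,\ell'(0),
\end{equation}
where the last term is present only in case (H).

\subsection{The contribution of the other levels}

\begin{lemma}\label{lem:far}
There is $C_0$, independent of $v$, such that for all smooth $v\geq0$ and all $\varphi$ with $\sup\varphi=0$,
\[
\M_v(\varphi)\geq C_0\,\E_{v+|dv|}(\varphi)-C'.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:CT} with $\nu=\omega^{[n]}$. The entropy term is bounded below, since $t\log t\geq-1/e$. Evaluating all weights at $\mu_{t\varphi}$, we have
\[
-\mathcal R_v(\varphi)\geq-C\int_0^1\!\!\int_X|\varphi|\,\big(v\,\Lambda_{t\varphi}\omega+|dv|\big)\,dV_{t\varphi}\,dt .
\]
With $\Delta_v$ taken for the metric $\omega_{t\varphi}$,
\[
v\,\Lambda_{t\varphi}\omega=nv-t\Delta_v\varphi+\langle dv,\mu_{t\varphi}-\mu\rangle .
\]
The middle term contributes $t\int\varphi\,\Delta_v\varphi\,dV_{t\varphi}\leq0$ to the integral. The last term is at most $\operatorname{diam}(P)\,|dv|$.
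\end{proof}

Fix a cutoff function $0\leq\chi\leq1$ with compact support in $U$, equal to $1$ for $|x|\leq\rho/2$. Given weights $v>0$ and $w$, define a function on $P$ by
\begin{equation}\label{eq:b}
b=\chi v\bar S-w-C_0(v_1+|dv_1|),\qquad v_1=(1-\chi)v .
\end{equation}

\begin{proposition}\label{prop:key}
For every $\eta>0$ there is $C'$ such that, whenever $\sup\varphi=0$,
\[
\M_{v,w}(\varphi)\geq\delta\int_U\chi vJ\,V_x\,dx+B_v(\varphi)-\E_b(\varphi)-\eta\|\varphi\|-C'.
\]
\end{proposition}

\begin{proof}
Write $\M_{v,w}=\M_{\chi v}+\M_{v_1}+\E_w$. Apply Propositions \ref{prop:slice} and \ref{prop:open} and equation \eqref{eq:Ew} to the first term, and Lemma \ref{lem:far} to the second. It only remains to show that
\[
\int_U\!\int_Y\chi v\log\det(-\partial_x^2u_x)\,\omega_x^{[m]}\,dx\leq\eta\|\varphi\|+C'.
\]
Let $\tau=1$ in case (R) and $\tau=x^2$ in case (H). For $\eta_1>0$ and a positive definite $r\times r$ matrix $H$, we have $\log\det H\leq\eta_1\tau\tr H-r\log(\eta_1\tau)$. The last term is integrable in $x$. By Proposition \ref{prop:concave},
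\[
\int_U\!\int_Y\tau\chi v\tr(-\partial_x^2u_x)\,\omega_x^{[m]}\,dx\leq\int_U\tau\chi v\,\big(C(1+J)-\tr\partial_x^2f\big)\,V_x\,dx .
\]
Integrate by parts twice. There is no boundary term in case (H), because $f'=O(|\log x|)$ as $x\to0$. The right-hand side is thus at most a constant, depending on $v$, times $1+\int_U(|f|+J)\,dx$. This is at most a constant times $1+\|\varphi\|$. Now choose $\eta_1$ small.
\end{proof}

\subsection{Normalising by the torus}

\begin{lemma}\label{lem:gauge}
Let $x_0$ be an interior point of $U$. There is a constant $C(x_0)$ such that every $T^\C$-orbit of invariant metrics in $[\omega]$ contains some $\omega_\varphi$ with $\sup\varphi=0$ and
\[
|F-J-G|\leq C(x_0)\quad\text{on }U,
\]
where $G\geq0$ is a continuous convex function with $G(x_0)=0$.
\end{lemma}

\begin{proof}
The function $\bar u(x)=\int_Yu_x\,\nu_Y$ is concave, and $\bar u(x)\leq\sup u_x\leq\bar u(x)+C$. Pulling back by $T^\C$ translates $\psi$ in $y$, which adds a linear function of $x$ to $u_x$. After also adding a constant, we may assume that $\bar u$ attains its maximum at $x_0$ and $\bar u(x_0)=0$. Put $G=-\bar u$. Since $f=\sup u_x-J$, it suffices to show that $\sup\varphi$ is bounded in this normalisation; we then subtract $\sup\varphi$.

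The lower bound follows from $0=\bar u(x_0)\leq\sup\varphi+C$. For the upper bound, note that $u_x\leq C$ for all $x\in U$. Hence $u_{x_0}\geq-C$ on a set $W\subset Y$ with $\nu_Y(W)\geq1/2$. Fix $\epsilon>0$ with $x_0+\epsilon(P-x_0)\subset U$. For $z\in W$ and $x\in P$, concavity gives
\[
\epsilon\,u_x(z)\leq u_{x_0+\epsilon(x-x_0)}(z)-(1-\epsilon)u_{x_0}(z)\leq C .
\]
Now $\psi(z,y)=u_x(z)+\langle x,y\rangle$ for $x=\mu_\varphi(z,y)\in P$. So $\varphi$ is bounded above on $\{z\in W,\ |y|\leq1\}$, a set whose $\omega$-volume is bounded below. Since $\int_X(\sup\varphi-\varphi)\,\omega^n\leq C$, this bounds $\sup\varphi$.
\end{proof}

\section{Existence of weighted cscK metrics}

We prove Theorem \ref{thm:main} in a form that allows the data to vary with $N$.

\begin{theorem}\label{thm:seq}
Assume case \textup{(R)}, and let $N\to\infty$ along a sequence. Let $h_N\to h$ and $g_N\to g$ in $C^\infty(P)$, where $h,g$ have positive definite Hessians and $dh_N(0)=0$. Let $A_N/N\to K>0$. Put
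\[
v=e^{-Nh_N},\qquad w=(\ell_N-A_Ng_N)\,v,
\]
with the affine function $\ell_N$ determined by \eqref{eq:Futaki}. Then:
\begin{enumerate}
\item $A_N^{-1}d\ell_N\to dg(0)$.
\item There is $K_0=K_0(h,g)$ such that if $K\geq K_0$, then $[\omega]$ contains a $(v,w)$-cscK metric for all large $N$.
\end{enumerate}
\end{theorem}

We first deduce the two corollaries from Theorems \ref{thm:seq} and \ref{thm:mu}.

\begin{proof}[Proof of Corollary \ref{cor:bundle}]
We use the semisimple principal fibrations of \cite{AJL23}. Let $L_j(x)=\langle p_j,x\rangle+c_j$ be finitely many affine functions that are positive on $P$, with $p_j\in\mathbb Z^r$. Let $\omega_j\in2\pi c_1(\mathcal O(k))$ be the Fubini--Study metric on the $j$th factor of a product of copies of $\PP^N$. Let $Z$ be the bundle with fibre $X$ associated to the principal $T$-bundle with curvature $\sum p_j\omega_j$. Every invariant metric in $[\omega]$ induces a K\"ahler metric on $Z$ that restricts to it on the fibres. Its scalar curvature is
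\[
\frac{S_v}{v(\mu)}+\sum_j\frac{S(\omega_j)}{L_j(\mu)},\qquad v=\prod_jL_j^N,\qquad S(\omega_j)=\frac{N(N+1)}k .
\]
Put $h=-\sum\log L_j$, $g=\sum1/L_j$ and $A_N=N(N+1)/k$, with $k=\lfloor N/K\rfloor$. The metric of Theorem \ref{thm:seq} then induces a metric on $Z$ with scalar curvature $\ell_N(\mu)$. We must make $\ell_N$ constant.

Take $L$ with $|x_a|<L/4$ on $P$ for all $a$. For $t\in[1/2,3/2]^r$, use the $4r$ functions
\[
\frac L{2+t_a}+x_a,\qquad\frac L{2-t_a}+x_a,\qquad\frac L3-x_a,\qquad L-x_a\qquad(1\leq a\leq r).
\]
The resulting $h_t,g_t$ have positive definite Hessians, and
\[
dh_t(0)=0,\qquad\partial_ag_t(0)=2(1-t_a^2)/L^2 .
\]
Fix $K\geq K_0(h_{\mathbf 1},g_{\mathbf 1})$, where $\mathbf 1=(1,\dots,1)$. Part (1) applies to every convergent sequence of parameters. So the continuous maps $t\mapsto A_N^{-1}d\ell_N$ converge uniformly to $t\mapsto dg_t(0)$. By the Poincar\'e--Miranda theorem they have zeros $t_N$ for large $N$, and necessarily $t_N\to\mathbf 1$. Now apply part (2) to this sequence.
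\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:curve}]
The underlying space of every reduction has the same fundamental group as $X$ \cite{Li07}. So a regular reduction is an orbifold curve of positive genus, and $\bar S_0\leq0$. Up to a bounded term, $M_0$ is then the entropy plus the non-negative quantity $-\frac12\bar S_0\int i\partial u\wedge\bar\partial u$. The entropy is coercive by the positivity of the $\alpha$-invariant, so the reduction is stable. If $n=2$, the minimum set of $\mu$ has positive first Betti number for the same reason. It is therefore a curve of positive genus, and is stable.
\end{proof}

\subsection{Concentration at a regular value}

\begin{proof}[Proof of Theorem \ref{thm:seq}]
Rescaling $v$, we may assume $h_N(0)=0$. Subtracting an affine function from $g_N$ changes $\ell_N$ by $A_N$ times that function. So we may also assume that $g_N$ and $dg_N$ vanish at $0$. Introduce the variable $s=(N\partial^2h(0))^{1/2}x$, and put $\Gamma(s)=e^{-|s|^2/2}$. Then $v\to\Gamma$ and $A_Ng_N\to K\langle Qs,s\rangle$ locally uniformly in $s$, for a positive definite matrix $Q$.

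\emph{Step 1: the affine function.} Write $S_v=S_{\chi v}+S_{v_1}$, where the second term is exponentially small in $N$. By \eqref{eq:Futaki} and \eqref{eq:sliceFutaki}, up to an exponentially small error, $\ell_N$ is the orthogonal projection of $A_Ng_N+\chi\bar S$ onto the affine functions for the measure $v\,\mu_*dV_0$. In the variable $s$, the normalised measure converges to the standard Gaussian measure, with all its moments. The function being projected is $O(1+|s|^2)$. Hence
\begin{equation}\label{eq:ell}
\ell_N\to K\tr Q+\bar S_0\quad\text{as affine functions of }s .
\end{equation}
In particular $d\ell_N=o(\sqrt N)$ in the variable $x$, which proves (1).

\emph{Step 2: the function $b$.} By \eqref{eq:b} and \eqref{eq:ell},
\begin{equation}\label{eq:blimit}
b/v\to K(\langle Qs,s\rangle-\tr Q)\quad\text{locally uniformly in }s.
\end{equation}
For large $N$ we have $A_Ng_N\geq cK|s|^2$ on $P$. The function $(v_1+|dv_1|)/v$ is at most $CN$ and vanishes for $|x|<\rho/2$, so it is at most $C|s|^2$. Here $c$ and $C$ do not depend on $K$. So if $K_0$ is large and $K\geq K_0$, then
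\begin{equation}\label{eq:bfar}
b/v\geq|s|^2-C_K\quad\text{on }P
\end{equation}
for large $N$. Put $\epsilon=\delta/(4r+4)$, and increase $K_0$ so that $Q'=KQ-\epsilon\,\mathrm{Id}$ is positive definite. From now on $K$ is fixed.

\emph{Step 3: a decomposition of the limit.} Put $c_0=1/(2r+4)$ and $k(\tau)=(1-c_0)\tau^2-r-c_0$. Then
\[
K(\langle Qs,s\rangle-\tr Q)=(\langle Q's,s\rangle-\tr Q')+\epsilon k(|s|)+\epsilon c_0(1+|s|^2).
\]
Let $0\leq\zeta\leq1$ be a cutoff function equal to $1$ on the unit ball and supported in the ball of radius $2$. For large $R$ define
\[
\Phi=\zeta(s/R)\,\Gamma\,Q',\qquad\kappa=k(|s|)\,\Gamma\,\mathbf 1_{\{|s|\leq R\}},
\]
and write $\Phi''=\sum\partial_{s_a}\partial_{s_b}\Phi_{ab}$. Then $\Phi''$ differs from $\zeta(s/R)(\langle Q's,s\rangle-\tr Q')\Gamma$ by at most $C\Gamma\mathbf 1_{\{|s|\geq R\}}$, with $C$ independent of $R$. For large $R$ we therefore have
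\begin{equation}\label{eq:decomp}
K(\langle Qs,s\rangle-\tr Q)\,\Gamma\geq\Phi''+\epsilon\kappa+\epsilon c_0\Gamma .
\end{equation}

The mean of $k$ for the measure $\tau^re^{-\tau^2/2}d\tau$ on $(0,\infty)$ is $(1-c_0)(r+1)-r-c_0=1/2$. So $\int_0^Rk(\tau)\tau^re^{-\tau^2/2}d\tau\geq0$ for large $R$. If $G\geq0$ is convex and $G(0)=0$, then $G/|s|$ is non-decreasing along rays, while $k$ changes sign once, from negative to positive. Integrating in polar coordinates gives
\begin{equation}\label{eq:kappa}
\int\kappa\,G\,ds\geq0 .
\end{equation}

Fix $R$ so that all of this holds and $4R^2\geq C_K+1$. Use \eqref{eq:blimit} and \eqref{eq:decomp} where $|s|\leq2R$, and \eqref{eq:bfar} elsewhere. For large $N$ we obtain
\begin{equation}\label{eq:blower}
b\geq\frac{V_0}{V_x}(\Phi''+\epsilon\kappa)+\frac{\epsilon c_0}2\,v\quad\text{on }P.
\end{equation}

\emph{Step 4: coercivity.} Normalise $\varphi$ by Lemma \ref{lem:gauge} with $x_0=0$. By \eqref{eq:blower} and \eqref{eq:Ew},
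\[
-\E_b(\varphi)\geq V_0\int(\Phi''+\epsilon\kappa)F\,dx+c_N\|\varphi\|,\qquad c_N=\frac{\epsilon c_0}2\min_Pv>0 .
\]
Write $\mathcal J=\int\chi vJ\,V_x\,dx$. For large $N$ we have $V_0\Gamma\leq2\chi vV_x$ on $\{|s|\leq2R\}$. Since $u_x$ is concave in $x$, Proposition \ref{prop:concave} gives $\partial_s^2F\geq-CN^{-1}(1+J)\,\mathrm{Id}$. As $\Phi\geq0$, integration by parts yields
\[
V_0\int\Phi''F\,dx\geq-\frac CN\,\mathcal J-C'.
\]
Also $\kappa\geq-(r+1)\Gamma$, so Lemma \ref{lem:gauge} and \eqref{eq:kappa} give
\[
\epsilon V_0\int\kappa F\,dx\geq-2\epsilon(r+1)\,\mathcal J-C'=-\frac\delta2\,\mathcal J-C'.
\]
Apply Proposition \ref{prop:key} with $\eta=c_N/2$. Once $C/N\leq\delta/2$, we conclude that
\[
\M_{v,w}(\varphi)\geq\frac{c_N}2\|\varphi\|-C'.
\]
The weight $v$ is log-concave, and $T$ is maximal by Lemma \ref{lem:maximal}. Theorem \ref{thm:exist} now gives (2).
\end{proof}

\subsection{Concentration at a fixed hypersurface}

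Here $w/v$ has size $N$ where the weight concentrates, so it is not enough to work with its limit. Since $r=1$, we can instead solve for $\Phi$ exactly.

\begin{proof}[Proof of Theorem \ref{thm:mu}]
We are in case (H). Put $s=Nx$, $v=e^{-s}$ and $w=\ell_Nv$, with $\ell_N$ determined by \eqref{eq:Futaki}. By \eqref{eq:sliceFutaki}, for each fixed $a\in(0,\rho/2]$ and for $\ell'\in\{1,s\}$,
\begin{equation}\label{eq:moments}
V_0\,\ell'(0)+\int_0^a(\bar S-\ell_N)\,\ell'\,v\,V_x\,dx=O(e^{-cN}).
\end{equation}
The coefficients of $\ell_N$ grow at most polynomially in $N$, so the part of $P$ beyond $a$ is included in the error term. It follows that $\ell_N/N\to2-s$ as affine functions of $s$.

Put $\epsilon=\delta/12$. We shall fix $a\leq\min(1,\rho/2)$ small, independently of $N$. On $[0,a]$ we have $b=(\bar S-\ell_N)v$. For $x\geq a$ and large $N$ we have $b/v\geq N^2a/2-CN\geq1$.

\emph{Step 1: the function $\Phi$.} There is a unique affine function $q_N$ of $s$ such that, with $b_1=\epsilon(s^2-q_N)v$,
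\[
V_0\,\ell'(0)+\int_0^a(b-b_1)\,\ell'\,V_x\,dx=0\quad\text{for all affine }\ell'.
\]
By \eqref{eq:moments}, $q_N$ tends to the projection of $s^2$ onto the affine functions for the measure $e^{-s}ds$, which is $4s-2$. Let $\Phi$ solve $\partial_x^2\Phi=(b-b_1)V_x$ on $[0,a]$, with a double zero at $a$. The choice of $q_N$ says that $\Phi(0)=0$ and $\partial_x\Phi(0)=V_0$.

The derivative of $(b-b_1)/v$ in $s$ is at least $N(1-2\epsilon a-o(1))>0$, and this function is positive at $x=a$. So $\Phi$ is first concave and then convex, and its boundary values force $\Phi\geq0$. We also have $|\partial_x^2\Phi|\leq CN(1+s)e^{-s}$. Integrating twice gives
\[
0\leq\Phi\leq C(a+N^{-1})\,v,
\]
where $C$ is independent of $a$ and of large $N$.

Normalise $\varphi$ by Lemma \ref{lem:gauge} with $x_0=1/N$, and write $\mathcal J=\int\chi vJ\,V_x\,dx$. Since $\partial_x^2f_0=-1/x+O(1)$, Proposition \ref{prop:concave} gives $\partial_x^2F\geq-1/x-C(1+J)$. Hence
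\begin{equation}\label{eq:H1}
B_v(\varphi)+\int_0^a(b-b_1)F\,V_x\,dx=\int_0^a\Phi\,\partial_x^2F\,dx\geq-C(a+N^{-1})\,\mathcal J-C'.
\end{equation}
Fix $a$ so that $C(a+N^{-1})\leq\delta/2$ for large $N$.

\emph{Step 2: the remainder $b_1$.} Let $\kappa=(s^2-4s+\frac32)\,e^{-s}\,\mathbf 1_{[0,R]}$. We claim that, for large $R$, we have $\int\kappa G\,ds\geq0$ for every continuous convex $G\geq0$ vanishing at $s=1$. Such a $G$ is a positive superposition of the functions $(t-s)_+$ with $t\leq1$ and $(s-t)_+$ with $t\geq1$, so it suffices to test these. We use $(s^2-4s+2)e^{-s}=\partial_s^2(s^2e^{-s})$.
\begin{itemize}
\item For $(t-s)_+$ with $t\leq1$, the integral is at least $t^2e^{-t}-t^2/4\geq0$.
\item For $(s-t)_+$ with $1\leq t\leq4$, it converges uniformly to $(t^2-\frac12)e^{-t}>0$ as $R\to\infty$.
\item For $t\geq4$, the integrand is non-negative.
\end{itemize}

Fix such an $R\geq5$. For large $N$ we have $b_1V_x\geq\epsilon V_0\kappa+\frac\epsilon4vV_x$ on $[0,a]$. This follows from uniform convergence where $s\leq R$, and from $s^2-q_N\geq1$ where $s\geq R$. Since $\kappa\geq-3e^{-s}$, Lemma \ref{lem:gauge} gives
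\begin{equation}\label{eq:H2}
\int_0^ab_1F\,V_x\,dx\geq\frac\epsilon4\int_0^avF\,V_x\,dx-6\epsilon\,\mathcal J-C'.
\end{equation}

\emph{Step 3: conclusion.} Add \eqref{eq:H1} and \eqref{eq:H2}, and use $b\geq v$ for $x\geq a$. This gives
\[
B_v(\varphi)-\E_b(\varphi)\geq-\delta\mathcal J+\frac\epsilon4\min_Pv\;\|\varphi\|-C'.
\]
By Proposition \ref{prop:key}, Lemma \ref{lem:maximal} and Theorem \ref{thm:exist}, there is a metric with $S_v=\ell_N(\mu)v(\mu)$. It is $(v,v)$-extremal.

Finally, for the Killing potential $\phi=-N\mu$ we have $S_v/v(\mu)=S-2\Delta\phi-|\partial\phi|^2$. So the metric is $\mu^\lambda$-cscK with $\lambda=-\partial_s\ell_N$. This number depends continuously on the real parameter $N$, and $\lambda/N\to1$. It therefore takes every sufficiently large value.
\end{proof}

\end{document}
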